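# General position subsets via a Wronskian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Payne and Wood proved that $n$ points in the plane, with at most $\ell=O(\sqrt n)$ on a line, contain $\Omega(\sqrt{n/\ln\ell})$ points with no three collinear. Their proof rests on the Szemerédi–Trotter theorem. We give a complete proof of about one page that quotes no incidence theorem and uses no planar topology or Bézout-type estimate. The geometry is reduced to solving a linear system and counting the roots of polynomials in one variable. A separate short argument gives the stronger bound $\Omega(\sqrt{n\log_\ell n})$ in the same range.

## 1. Introduction

A planar point set is in *general position* if no three of its points are collinear. Let $\alpha(P)$ be the largest size of a subset of $P$ in general position. We prove the main theorem of Payne and Wood [PW] in the following explicit form.

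**Theorem 1.** *Let $P$ be a set of $n$ points in the plane with at most $\ell$ collinear, where $\ell\ge3$. Then*
$$\alpha(P)\ \ge\ \frac{3n}{8\sqrt{4n\ln\ell+\ell^2}}.$$
*In particular, if $\ell=O(\sqrt n)$, then $\alpha(P)=\Omega(\sqrt{n/\ln\ell})$.*

### Previous results and proofs

Payne and Wood bound the number of collinear triples using the Szemerédi–Trotter theorem [ST], and finish with Spencer's deletion argument [Sp]. These deductions are short. The difficulty lies in the incidence theorem, whose simplest proofs known to me are the following.

- Székely's proof [Sz] goes from Euler's formula to the edge bound for planar graphs, amplifies that bound to the crossing lemma, and applies the lemma to a drawing of the configuration.
- The partitioning proof [KMS] needs the polynomial ham sandwich theorem.
- Lewko's recent algebraic proof [Le] starts with interpolation. It then needs a squarefree reduction, a generic specialisation that preserves squarefreeness, a Bézout-type multiplicity lemma in two variables, and a separate count of exceptional points. Miao and Xie [MX] independently obtained a similar estimate over prime fields.

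Stronger bounds on $\alpha(P)$ are also known. Payne and Wood's second theorem gives $\Omega(\sqrt{n\log_\ell n})$ for $\ell=O(n^{(1-\varepsilon)/2})$, using a theorem of Duke, Lefmann and Rödl [DLR]. For $\ell$ of order $\sqrt n$, Hajnal and Szemerédi [HS] gained a factor $\sqrt{\ln\ln n}$ over Theorem 1; see also [BCDL]. Pham, Quang-Ham and Xue [PQX] recently proved the conjectured bound $\Omega(\sqrt n)$. These results also rest on Szemerédi–Trotter.

### What is new

The contribution is the proof. Section 2 replaces the incidence theorem, and the machinery behind it, by one elementary lemma about the lines through a single point.

The interpolation space and the forced vanishing in that lemma are the point–line duals of Lewko's. The new idea is to work at one point where the gradient of the interpolating polynomial is nonzero. Every rich line through that point is then a multiple root of the same one-variable Wronskian. This removes all four of the later steps of Lewko's proof.

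The choice of a polynomial of minimal degree comes from the proofs of the joints theorem [KSS, Qu]. Counting multiple roots by a Wronskian is familiar from the Mason–Stothers theorem [Sn]. The final deletion step is the standard one, as in [PW], and is written out.

**Section 2 is the entire proof of Theorem 1.** To cover the second theorem of [PW] as well, Section 3 proves the following, again without quoting any result.

**Theorem 2.** *For every $C>0$ there is $c>0$ such that the following holds. If $P$ has $n$ points, at most $\ell$ collinear, and $3\le\ell\le C\sqrt n$, then $\alpha(P)\ge c\sqrt{n\log_\ell n}$.*

This statement is the second theorem of [PW] combined with the planar theorem of [PQX]. One short argument gives both.

## 2. Proof of Theorem 1

For a line $L$, write $|L|$ for the number of points of $P$ on $L$. Write $z_+=\max(z,0)$.

**Lemma 3.** *Let $P$ be a set of $n\ge1$ points and let $d\ge1$ be an integer. There is a point $p\in P$ such that, with at most one line omitted from the sum,*
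$$\sum_{L\ni p}(|L|-d)_+\ \le\ \frac{4n}{d}.$$

*Proof.* Assume $d\le n$, since otherwise every term is zero. Choose coordinates in which the points have distinct $x$-coordinates, and put $D=\lfloor 2n/d\rfloor$.

**Choosing the point.** Let $V\subset\mathbb R[x,y,t]$ be spanned by
$$x^i\,t^j\,(y-tx)^k,\qquad 0\le i<d,\quad j,k\ge0,\quad j+k\le D.$$
These are distinct monomials in the coordinates $x,t,y-tx$, so $\dim V=d\binom{D+2}{2}>n(D+1)$. Members of $V$ have degree at most $D$ in $t$. Hence the conditions
$$G(q,t)\equiv0\qquad\text{for all }q\in P \tag{1}$$
amount to $n(D+1)$ homogeneous linear equations, and have a nonzero solution $G\in V$. Choose one of least degree in $y$.

The polynomial $G$ involves $y$. Otherwise only terms with $k=0$ would occur, and $G$ would have degree less than $d\le n$ in $x$ while vanishing at $n$ values of $x$. So the partial derivative $G_y$ is a nonzero member of $V$. By minimality it violates (1) at some $p\in P$. Put
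$$A(t)=G_x(p,t),\qquad B(t)=G_y(p,t)\not\equiv0 .$$
Both polynomials have degree at most $D$.

**Rich lines give multiple roots.** Let $L$ be a line through $p$ with $|L|>d$. It is not vertical, so it has an equation $y=sx+b$. On $L$ we have $y-tx=b-(t-s)x$. Therefore
$$G(x,sx+b,t)=\sum_{r\ge0}g_r(x)\,(t-s)^r,\qquad\text{where }\deg g_r<d+r .$$
By (1), each $g_r$ vanishes at $|L|$ values of $x$. Thus $g_r=0$ for $r\le|L|-d$. Differentiating the display in $x$ and evaluating at $p$ shows that
$$(t-s)^{|L|-d+1}\quad\text{divides}\quad A+sB. \tag{2}$$

**Counting roots.** Let $W=A'B-AB'$. For every constant $s$,
$$W=(A+sB)'B-(A+sB)B' .$$
So by (2), the slope of each such line $L$ is a root of $W$ of multiplicity at least $|L|-d$. Distinct lines through $p$ have distinct slopes. If $W\not\equiv0$, the sum in the lemma is therefore at most $\deg W\le2D\le 4n/d$.

If $W\equiv0$, then $A=\lambda B$ for a constant $\lambda$. Omit the line of slope $-\lambda$. For the other lines, (2) says that $(t-s)^{|L|-d+1}$ divides $B$, so the sum is at most $\deg B\le D$. ∎

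*Proof of Theorem 1.* Let $N_d$ be the number of pairs of points of $P$ with at least $d-1$ points of $P$ strictly between them. A line $L$ carries $\sum_{j=1}^{|L|}(j-d)_+$ such pairs. So deleting a point $p$ lowers $N_d$ by exactly $\sum_{L\ni p}(|L|-d)_+$.

Delete all the points one at a time, each time choosing the point given by Lemma 3. The omitted line contributes at most $\ell$, so
$$N_d\le n\left(\frac{4n}{d}+\ell\right). \tag{3}$$

A pair with exactly $h$ points between them forms the two ends of $h$ collinear triples, and is counted once in each of $N_2,\dots,N_{h+1}$. Hence the number of collinear triples is
$$T=\sum_{d=2}^{\ell}N_d\ \le\ n\Delta,\qquad\text{where }\Delta=4n\ln\ell+\ell^2. \tag{4}$$

Keep each point independently with probability $\rho=1/(2\sqrt\Delta)$, and then delete one point from every surviving collinear triple. The remaining set is in general position, and its expected size is at least
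$$\rho n-\rho^3n\Delta=\frac{3n}{8\sqrt\Delta}.\qquad ∎$$

## 3. Proof of Theorem 2

We keep (3) and (4), and improve only the final deletion step. We use the ordered selection process of Martinsson and Steiner [MS], whose hypergraph versions appear in [YZ, PQX]. A logarithmic loss term like the one below appears for triangle-free hypergraphs in [YZ].

The analysis in [PQX] handles long lines with a potential function. We instead remove triangles first, in the manner of [DLR], and charge the extra loss from long lines to collinear quadruples.

A *triangle* consists of six points: three non-collinear *corners*, and one further point on each of the three lines they span.

**Lemma 4.** *Let $R$ be a finite point set containing no triangle, with $T_R$ collinear triples and $Q_R$ collinear quadruples. Let $0<a<1/4$ and $\Lambda=\ln\frac1{4a}$. Then*
$$\alpha(R)\ \ge\ a|R|-\frac{2(3a)^3}{\Lambda}\,T_R-16(3a)^4\,Q_R .$$

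*Proof.* In this proof, "line" means a line containing at least three points of $R$.

**The process.** Each line $L$ has a multiplier $m_L$, initially $1$. Process the points in a fixed order $<$. At the turn of $v$, put
$$w_v=a\prod_{L\ni v}m_L,\qquad 
q_v=\begin{cases}w_v&\text{if }w_v\le\frac14\text{ and }m_L\le2\text{ for all }L\ni v,\\ 0&\text{otherwise.}\end{cases}$$
Select $v$ with probability $q_v$, and let $\xi_v$ be the indicator that it is selected. Then, for every line $L\ni v$ containing an earlier selected point, multiply $m_L$ by
$$\frac{1-\xi_v}{1-q_v}.$$

Once two points of a line are selected, its multiplier is zero. So the selected set is in general position. Multipliers never exceed $3$, because only those at most $2$ can change, and they grow by a factor of at most $4/3$.

The update factor has conditional mean $1$. Each turn before that of $u$ changes the multiplier of at most one line through $u$. Hence $\mathbb E\,w_u=a$ for every $u$.

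**A product bound.** For points $v_0<v_1<\dots<v_r$ on a line $L$, we claim that
$$\mathbb E\,[\xi_{v_0}w_{v_1}\cdots w_{v_r}]\le(3a)^{r+1}. \tag{5}$$
Follow the quantities
$$X_i=3a\prod_{L'\ni v_i,\ L'\ne L}m_{L'}$$
through the process, freezing $X_i$ just before the turn of $v_i$. Its frozen value is at least $w_{v_i}$.

The turn of a point on $L$ changes no $X_i$. The turn of a point $z\notin L$ changes at most one, since otherwise $z$ and two of the $v_i$ would be the corners of a triangle. At the turn of $v_0$, replace $X_0$ by $\xi_{v_0}$, whose conditional mean is $q_{v_0}\le X_0$. With this replacement, $X_0X_1\cdots X_r$ is a supermartingale starting at $(3a)^{r+1}$. This proves (5).

**The loss.** Suppose that $q_u\ne w_u$, so in particular $w_u>0$. For each line $L\ni u$, let $U_L$ be the set of points on $L$ that come before $u$ and after a selected point of $L$. Put $\sigma_L=\sum_{v\in U_L}q_v$. At the turn of $u$ we have $m_L>0$, and so
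$$1/m_L=\prod_{v\in U_L}(1-q_v).$$
At least one of the following two cases holds.

- *The weight $w_u$ exceeds $1/4$.* Then $\Lambda<\sum_{L\ni u}\ln m_L\le2\sum_{L\ni u}\sigma_L$.
- *Some $L\ni u$ has $m_L>2$.* Then $1-\sigma_L\le1/m_L<1/2$. Since every $q_v\le1/4$,
$$\sum_{v<v'\text{ in }U_L}q_vq_{v'}\ \ge\ \tfrac12\sigma_L\left(\sigma_L-\tfrac14\right)\ \ge\ \tfrac1{16}.$$

As $q_v\le w_v$, it follows that in every outcome
$$w_u-q_u\ \le\ \frac2\Lambda\sum_{z<v<u}\xi_zw_vw_u+16\sum_{z<v<v'<u}\xi_zw_vw_{v'}w_u ,$$
where the sums run over collinear tuples ending at $u$. Take expectations, apply (5), and sum over $u$. The expected number of selected points is $\sum_u\mathbb E\,q_u$, so the lemma follows. ∎

*Proof of Theorem 2.* Implied constants depend only on $C$. By decreasing $c$, we may assume that $n$ is large.

Let $T$ and $Q$ count the collinear triples and quadruples of $P$. A pair with $h$ points between them forms the ends of $\binom h2=\sum_{d=2}^{h+1}(d-2)$ collinear quadruples. So (3) and (4) give
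$$T=O(n^2\ln\ell),\qquad Q=\sum_{d=2}^{\ell}(d-2)N_d=O(n^2\ell).$$

**Removing triangles.** Let $P'$ consist of the points lying in at most $6T/n$ collinear triples of $P$. Then $|P'|\ge n/2$. Put $K=n^{3/7}$, and count the triangles in $P'$ in two classes.

- *Some side line has $|L|\le K$.* Choose the opposite corner, two collinear triples through it, a second corner in each triple, and the last point on $L$. There are at most $n(6T/n)^2\cdot4K$ choices.
- *All three side lines have $|L|>K$.* The triangle is determined by its three side lines and the further point on each. The number of such line–point pairs is at most $\sum_{|L|>K}|L|=O(T/K^2)$, so there are $O(T^3/K^6)$ choices.

Thus $P'$ contains $O(n^{24/7}\ln^3n)$ triangles.

Keep each point of $P'$ independently with probability $\rho=n^{-0.49}$, and delete one point from every surviving triangle. The resulting set $R$ contains no triangle. Since $\rho^6n^{24/7}\ln^3n=o(\rho n)$, we have
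$$\mathbb E|R|\ge\rho n/3,\qquad \mathbb E\,T_R\le\rho^3T,\qquad \mathbb E\,Q_R\le\rho^4Q .$$

**Selecting.** Let $\beta=\gamma\sqrt{(\log_\ell n)/n}$, where $0<\gamma\le1$ is a constant to be chosen, and put $a=\beta/\rho$. Then $a\le n^{-0.01}\sqrt{\ln n}$. So for large $n$, uniformly in $\gamma$, we have $a<1/4$ and $\Lambda=\Omega(\ln n)$. Applying Lemma 4 and averaging over $R$ gives
$$\alpha(P)\ \ge\ \frac{\beta n}{3}-O\!\left(\frac{\beta^3T}{\ln n}\right)-O(\beta^4Q)
\ \ge\ \beta n\left(\frac13-O(\gamma^2)-O\!\left(\gamma^3\,\frac{\ell\,(\log_\ell n)^{3/2}}{\sqrt n}\right)\right).$$

The last fraction is bounded. It is at most $8C$ if $\ell\ge n^{1/4}$, and at most $n^{-1/4}(\ln n)^{3/2}$ otherwise. For a sufficiently small $\gamma$ we obtain
$$\alpha(P)\ \ge\ \frac{\beta n}{4}=\frac\gamma4\sqrt{n\log_\ell n}.\qquad ∎$$

## 4. Remarks

**Other fields.** The order of $\mathbb R$ was used only to describe $N_d$, and an arbitrary ordering of each line serves equally well. So the proofs hold, with the same constants, over $\mathbb C$ and every other field of characteristic zero.

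**The incidence theorem is a by-product.** The point in Lemma 3 lies on at most $4n/d^2+1$ lines with at least $2d$ points. Deleting such points one at a time shows that $n$ points and $m\ge1$ lines have at most $2dm+4n^2/d^2+n$ incidences. Taking $d=\lceil(n^2/m)^{1/3}\rceil$ gives the Szemerédi–Trotter bound in the form $6(mn)^{2/3}+2m+n$.
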